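\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\onev}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{On simple Gorenstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorenz and Nill classified the smooth Gorenstein polytopes of dimension $d$ and index $r>(d+3)/3$. We weaken smoothness to simplicity and give a classification in the larger range $r>(d+5)/5$. For arbitrary $k$, we prove that the simple Gorenstein polytopes with $r>(d+k)/k$, in all dimensions together, are combinatorially multiwedges of finitely many polytopes. In contrast to the smooth case, this does not follow from a bound on the Picard number. As a first application, we find the optimal index bounds that force a simple Gorenstein polytope to be an iterated Cayley polytope up to affine equivalence, or a product of simplices up to combinatorial equivalence. As a second application, we bound the number of extremal rays of a $\Q$-factorial Gorenstein toric Fano $d$-fold of index larger than $(d+k)/k$ in terms of $k$ alone.
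\end{abstract}

\maketitle

\section{Introduction: the combinatorial side}

\subsection{The setting}
A lattice polytope $P$ of dimension $d\ge1$ is \emph{Gorenstein of index $r$} if some interior lattice point of $rP$ has lattice distance one from every facet. It is \emph{simple} if every vertex lies on exactly $d$ facets. It is \emph{smooth} if, in addition, the primitive edge directions at every vertex form a lattice basis. We denote the number of facets by $d+\rho$. The \emph{support} of a face is the set of facets that do not contain it. In a simple polytope, the support of a vertex has $\rho$ elements.

Two constructions will appear throughout. A \emph{tower} is a point, or a polytope affinely equivalent to a Cayley polytope
\[P_0*\cdots*P_s=\conv(P_0\times e_0,\ldots,P_s\times e_s),\qquad s\ge1,\]
where $P_0,\ldots,P_s$ are towers with a common normal fan. A tower is combinatorially a product of simplices, and each of its quadrilateral faces has two parallel edges.

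For the second construction, let $R$ be a simple polytope with $n$ facets. Embed it in $\R^n_{\ge0}$ by affine functions defining these facets. For $b\in\Z^n_{>0}$, the \emph{multiwedge} $R(b)$ consists of the nonnegative vectors in $\R^{b_1}\times\cdots\times\R^{b_n}$ whose $n$ block sums form a point of $R$, cf.~\cite{BBCG}. It is simple, has the same $\rho$, and has $R$ as a face. Its vertex supports are obtained by taking a vertex support of $R$ and choosing one coordinate from each of the corresponding blocks.

\subsection{Simple Gorenstein polytopes of large index}
Lorenz and Nill \cite[Theorem~3.2]{LN} classified the smooth Gorenstein polytopes with $r>\frac{d+3}{3}$. These are the unimodular simplex $S_d$, its double in odd dimension, and certain Cayley polytopes of dilated unimodular simplices. Theorem~\ref{main} below classifies all \emph{simple} Gorenstein polytopes with $r>\frac{d+5}{5}$. Our second result treats every range of this form.

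\begin{theorem}\label{finite}
For every positive integer $k$ there is a finite list of simple polytopes with the following property. Every simple Gorenstein polytope, of any dimension $d$ and of index $r>\frac{d+k}{k}$, is combinatorially equivalent to a multiwedge of a polytope in the list.
\end{theorem}

For large index we can name the types that occur, and say exactly where the first new ones appear.

\begin{cor}\label{thresholds}
Let $P$ be a simple Gorenstein polytope of dimension $d$ and index $r\ge2$, with $d+\rho$ facets.
\begin{enumerate}
\item If $r>\frac{d+1}{3}$, or if $d\le(\rho+1)(r-1)$, then $P$ is a tower.
\item If $r>\frac{d+2}{4}$, then $P$ is combinatorially a product of simplices.
\item If $r>\frac{d+5}{5}$, then $P$ is combinatorially a product of at most four simplices or a multiwedge of a pentagon.
\end{enumerate}
For every $r\ge2$, the conclusion of \textup{(1)} fails for some $P$ with $r=\frac{d+1}{3}$, and that of \textup{(2)} fails for some $P$ with $r=\frac{d+2}{4}$.
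\end{cor}

We do not determine the lists in Theorem~\ref{finite} for $k\ge6$, and our proof gives no explicit bound on their length. Section~\ref{sec-limits} shows that no single finite list works for all $k$, and explains why we keep the hypothesis of simplicity.

\subsection{Earlier work}
Our results are related to three lines of research.

\begin{itemize}
\item \emph{Smooth polytopes with few facets.} Casagrande \cite{Cas} proved that simple Gorenstein polytopes satisfy $\rho(r-1)\le d$. Lorenz and Nill combine this with Kleinschmidt's description of smooth complete fans with $\rho=2$ \cite{Kle}. Batyrev \cite{Bat91} described the smooth projective fans with $\rho=3$. Choi and Park \cite{CP} showed that smooth polytopes with given $\rho$ are combinatorially multiwedges of finitely many polytopes. The smooth case of Theorem~\ref{finite} follows from \cite{Cas} and \cite{CP}. However, the conclusions of \cite{Kle,Bat91,CP} all fail for simple Gorenstein polytopes, see Section~\ref{sec-apps}.

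\item \emph{Singular Gorenstein polytopes.} Batyrev and Juny \cite{BJ} classified all Gorenstein polytopes with $r\ge d-1$. Knupfer and Nill \cite{KN} recently proved that those with $r>\frac{d+2}{2}$ are free joins. Tsuchiya \cite{Tsu} described the Gorenstein simplices with $r=\frac{d+1}{2}$ that are not lattice pyramids by means of binary codes.

\item \emph{Weights and lattices.} Reflexive simplices are classically described by a solution of an equation in unit fractions, together with a lattice lying between a coarsest and a finest one \cite{Bat94,Con}. Our classification has the same format, and for simplices it is essentially this known description.
\end{itemize}

\section{Introduction: the toric side}

Let $X$ be a $\Q$-factorial Gorenstein toric Fano variety of dimension $d$. Its \emph{index} $i_X$ is the largest integer $r$ such that $-K_X\sim rL$ for a Cartier divisor $L$. The polytope of $L$ is a simple Gorenstein polytope of index $i_X$, and $\rho$ is the Picard number of $X$. Theorem~\ref{main} therefore describes all such varieties with $i_X>\frac{d+5}{5}$.

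A \emph{primitive collection} is a minimal set of rays of the fan that do not lie in a common cone. In terms of the polytope, it is a minimal set of facets with empty intersection. A \emph{fake weighted projective space} is the toric variety of a lattice simplex.

\begin{cor}\label{fano}
Let $X$ be a $\Q$-factorial Gorenstein toric Fano $d$-fold of Picard number $\rho$ and index $i_X\ge2$.
\begin{enumerate}
\item If $i_X>\frac{d+1}{3}$, or if $d\le(\rho+1)(i_X-1)$, then there are surjective toric morphisms $X=X_0\to X_1\to\cdots\to X_\rho=\mathrm{pt}$ whose general fibers are fake weighted projective spaces.
\item If $i_X>\frac{d+k}{k}$, then the number of primitive collections of $X$ and the number of extremal rays of its Mori cone are bounded in terms of $k$ alone.
\end{enumerate}
\end{cor}

Batyrev \cite{Bat91} conjectured that the Picard number bounds the number of primitive collections of a smooth projective toric variety, and this was proved in \cite{CP}. For $\Q$-factorial Gorenstein toric Fano varieties the statement is false already when $\rho=3$ (Remark~\ref{limits}). Part (2) restores it, with $d/(i_X-1)$ in place of $\rho$.

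\medskip

Section~\ref{sec-class} contains the classification. Theorem~\ref{finite} is proved in Section~\ref{sec-finite}. In Section~\ref{sec-apps} we deduce the two corollaries and construct the examples.

\section{Simple Gorenstein polytopes of large index}\label{sec-class}

\subsection{Vertex matrices}
We write $\onev$ for a vector of ones, and $|x|$ for the sum of the entries of a vector $x$.

\begin{definition}
A \emph{vertex matrix} $M=(m\mid c_1,\ldots,c_d)$ consists of a vector $m\in\Z^\rho_{>0}$ and \emph{columns} $c_j\in\Z^\rho_{\ge0}$, each with exactly one zero entry. Columns may be repeated. We put
\[x(y):=m+\sum_{j=1}^d y_j(c_j-m),\qquad \Pi_M:=\{y\in\R^d_{\ge0}: x(y)\ge0\}.\]
At a vertex $y$ of $\Pi_M$, at most $\rho$ of the $\rho+d$ entries of $(x(y),y)$ are nonzero. We call $M$ \emph{admissible} if $\Pi_M$ is bounded and, at every vertex, exactly $\rho$ of these entries are nonzero and $x(y)\in\Z^\rho$.
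\end{definition}

The polyhedron $\Pi_M$ is unbounded precisely if $\sum y_j(c_j-m)\ge0$ for some nonzero $y\ge0$. By Farkas' lemma, it is thus bounded if and only if
\begin{equation}\label{bounded}
\text{there is $\omega\in\R^\rho_{\ge0}$ with $\omega\cdot c_j<\omega\cdot m$ for all $j$.}
\end{equation}

\begin{definition}
Let $M$ be admissible. A \emph{weight system of index $r$} for $M$ is a vector $a\in\Z^d_{>0}$ such that all $a_jy_j$ are integers at all vertices $y$ of $\Pi_M$, and
\begin{equation}\label{weights}
\sum_{j=1}^d\frac{m-c_j}{a_j}=rm-\onev.
\end{equation}
Consider the polytope
\[P(M,a):=\{(x(y),a_1y_1,\ldots,a_dy_d):y\in\Pi_M\}\subset\R^{\rho+d}.\]
Equation \eqref{weights} says that it contains $\onev/r$. The \emph{height} is the linear form on its linear span that equals $1$ on the polytope. Let $\Lambda_{\min}$ be the lattice generated by $\onev$ and the vertices. Let $\Lambda_{\max}$ consist of the integer vectors in the span that have integer height. For a lattice $\Lambda_{\min}\subseteq\Lambda\subseteq\Lambda_{\max}$, we write $P(M,a,\Lambda)$ for $P(M,a)$ regarded as a lattice polytope with respect to $\Lambda$.
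\end{definition}

The choices of $\Lambda$ correspond to the subgroups of the finite group $\Lambda_{\max}/\Lambda_{\min}$. We can now state the classification.

\begin{theorem}\label{main}
Let $r>\frac{d+5}{5}$. Up to isomorphism, the simple Gorenstein polytopes of dimension $d$ and index $r$ are exactly the polytopes $P(M,a,\Lambda)$, where $a$ is a weight system of index $r$ and $M$ is one of the following vertex matrices with $d$ columns, all of which are admissible.
\begin{enumerate}
\item $\rho=1$ and $m\le4$.
\item $\rho=2$, $|m|\le4$, and $\frac{m_1}{p}+\frac{m_2}{b}>1$ for any two columns $(0,b)$ and $(p,0)$.
\item $\rho\in\{3,4\}$, $m=\onev$, and in every column all entries before the zero equal $1$.
\item $m=(2,1,1)$, condition \eqref{bounded} holds, and the columns satisfy \textup{(a)} and \textup{(b)}.
\begin{enumerate}
\item For any two columns $(0,b,b')$ and $(p,0,q)$, one of the following holds:
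\begin{gather*}
p=2;\qquad (p,b)=(3,2);\qquad b=1\text{ and $p(b'-1)$ is even};\\
p=1\text{ and }b'\equiv2q-1\pmod{b+1}.
\end{gather*}
The same is true with the second and third rows exchanged.
\item For any two columns $(p,0,q)$ and $(p',q',0)$, either $\min(q,q')=1$ and $\frac pq+\frac{p'}{q'}>2$, or they form one of the \emph{exceptional pairs}
\[\{(1,0,n),(1,n,0)\},\quad\{(1,0,n),(2,2,0)\},\quad\{(2,0,2),(1,n,0)\}\]
with $n\ge2$.
\end{enumerate}
\end{enumerate}
Two of these polytopes are isomorphic if and only if a permutation of the coordinates identifies both the polytopes and the lattices.
\end{theorem}

\begin{remark}
For $r>\frac{d+3}{3}$, Lemma~\ref{small} allows us to take $|m|\le2$. Then $P$ is a simplex or, after renaming coordinates, it is given by
\[\sum_{i=0}^s\frac{u_i}{a_i}=1,\qquad \sum_{j=0}^{d-s}\frac{u'_j}{a'_j}=\sum_{i=0}^s\frac{b_iu_i}{a_i},\qquad u,u'\ge0.\]
Here $a_i,a'_j,b_i$ are positive integers with $a_0=a'_0=b_0=1$, and \eqref{weights} reads
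\[\sum_i\frac1{a_i}=r,\qquad\sum_j\frac1{a'_j}=\sum_i\frac{b_i}{a_i}.\]
If $P$ is smooth, then the weight of a column with its zero in row $h$ equals $m_h$, since both numbers are the lattice length of the corresponding edge. So all weights above are $1$, and $P\cong b_0S_{d+1-r}*\cdots*b_{r-1}S_{d+1-r}$ with $\sum b_i=d+2-r$. Together with the simplices $S_d$ and $2S_d$, this is the list of Lorenz and Nill.
\end{remark}

\subsection{Finding a small vertex}
Let $P$ be a simple lattice polytope, placed at height one in $\R^{d+1}$. Each facet $i$ determines a primitive integral linear form $x_i$ that vanishes on it and is nonnegative on $P$. These \emph{facet coordinates} embed $\Z^{d+1}$ as a lattice $\Lambda\subseteq\Z^{d+\rho}$, canonically up to the order of the coordinates. We identify $P$ with its image. Then $|v|$ is the sum of the lattice distances from a vertex $v$ to all facets. Moreover, $P$ is Gorenstein of index $r$ if and only if $\onev\in\Lambda\cap rP$.

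Fix a vertex $v$ with support $H$, and number the facets through $v$ by $1,\ldots,d$. Let $v_j$ be the other endpoint of the edge at $v$ that leaves facet $j$. Write $x_H$ for the vector $(x_h)_{h\in H}$, and put
\[m:=x_H(v),\qquad c_j:=x_H(v_j),\qquad a_j:=x_j(v_j).\]
By simplicity, $c_j$ has exactly one zero. We call $M=(m\mid c_1,\ldots,c_d)$ the \emph{vertex matrix of $P$ at $v$}. In the affine coordinates $y_j=x_j/a_j$ we have $x_H=x(y)$ and $P=\Pi_M$. Hence $M$ is admissible.

\begin{lemma}\label{normalform}
Let $r\ge2$. A simple Gorenstein polytope of index $r$ is isomorphic to some $P(M,a,\Lambda)$, where $M$ is its vertex matrix at any given vertex. Conversely, let $M$ be admissible and let $a$ be a weight system of index $r$. Then $P(M,a,\Lambda)$ is a simple Gorenstein $d$-polytope of index $r$, and its facet coordinates are the coordinates of $\R^{\rho+d}$.
\end{lemma}

\begin{proof}
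The first claim follows from the discussion above. For the converse, note that $\Pi_M$ has dimension $d$, because $m>0$. Every coordinate of $\R^{\rho+d}$ is a nonnegative integer at the vertices and equals $1/r<1$ at the point $\onev/r$. So it vanishes at some vertex. Exactly $d$ coordinates vanish at each vertex. It follows that the polytope is simple and that the coordinates define distinct facets. They are integral on $\Lambda$ and take the value $1$ at $\onev\in\Lambda$, which has height $r$.
\end{proof}

The next lemma comes from the averaging argument behind Casagrande's inequality \cite{Cas}, cf.\ also {\O}bro's special facets \cite{Obr}. We need the bound on $|v|$, rather than just the bound on $\rho$.

\begin{lemma}\label{small}
Let $P$ be a simple Gorenstein polytope of index $r\ge2$, and let $v$ be a vertex with $|v|$ minimal. Then
\[\rho\le|v|\le\frac{d+\rho}{r},\qquad\text{and hence}\qquad|v|\le\frac{d}{r-1}.\]
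If $|v|=(d+\rho)/r$, then $|w|=|v|$ for every vertex $w$.
\end{lemma}

\begin{proof}
The vector $v$ has $\rho$ positive integer entries. The linear function $|\cdot|$ takes the value $(d+\rho)/r$ at the interior point $\onev/r$. Its minimum is at most this value, with equality only if the function is constant. Finally, $(r-1)|v|\le d+\rho-|v|\le d$.
\end{proof}

In particular,
\begin{equation}\label{range}
r>\frac{d+k}{k}\quad\Longrightarrow\quad|v|\le k-1\text{ for some vertex }v.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
We determine the admissible matrices in three situations. No bound on the index is involved here. We will use that two columns $c_i,c_j$ with their zero in the same row span a triangular face of $\Pi_M$, given by $y_i,y_j\ge0$ and $y_i+y_j\le1$.

\begin{proposition}\label{ones}
A vertex matrix with $m=\onev$ is admissible if and only if its rows can be ordered so that, in every column, all entries before the zero equal $1$. A simple lattice polytope with such a vertex matrix is a tower.
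\end{proposition}

\begin{proof}
Draw an arrow $h\to h'$ if some column has its zero in row $h$ and an entry at least $2$ in row $h'$. The only negative entry of $c_j-m$ is a single $-1$. Along a directed cycle, the corresponding vectors $c_j-m$ would therefore have a nonnegative sum, and $\Pi_M$ would be unbounded. So for admissible $M$ there is no directed cycle, and the rows can be ordered as claimed.

Conversely, assume that the rows are so ordered. Let $J_h$ be the set of columns with zero in row $h$. The equations $x=x(y)$ become
\begin{equation}\label{triangular}
x_h+\sum_{j\in J_h}y_j=1+\sum_{j\in J_1\cup\dots\cup J_{h-1}}\bigl((c_j)_h-1\bigr)y_j\qquad(1\le h\le\rho).
\end{equation}
By induction on $h$, all variables are bounded. The right sides are positive. Hence at a vertex exactly one variable on each left side is nonzero, and by induction it is an integer. Thus $M$ is admissible.

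This description of the vertex supports remains valid if the constants $1$ in \eqref{triangular} are replaced by any positive numbers. The first equation defines a simplex, and every vertex of $\Pi_M$ lies over a vertex of this simplex. The fibers over these vertices are given by systems of the same form with $\rho-1$ equations, which differ only in their positive constants. They have a common normal fan, and the last claim follows by induction.
\end{proof}

\begin{proposition}\label{ranktwo}
Every vertex matrix with $\rho=1$ is admissible. A vertex matrix with $\rho=2$ is admissible if and only if $\frac{m_1}p+\frac{m_2}b>1$ for any two columns $c_i=(0,b)$ and $c_j=(p,0)$. In this case, the face spanned by $c_i$ and $c_j$ is a quadrilateral with fourth vertex
\begin{equation}\label{fourth}
(y_i,y_j)=\Bigl(\frac{m_2p}{\delta},\frac{m_1b}{\delta}\Bigr),\qquad\delta=m_1b+m_2p-bp.
\end{equation}
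\end{proposition}

\begin{proof}
For $\rho=1$ we have $\Pi_M=S_d$. Let $\rho=2$. At a vertex with two nonzero $y$-coordinates we have $x=0$. The other vertices are $0$ and the unit vectors $e_j$, where $x=m$ and $x=c_j$, respectively. So only boundedness has to be checked.

Normalize $\omega\cdot m=1$ in \eqref{bounded}. The conditions become $\omega_1<1/p$ and $\omega_2<1/b$ for all columns. They can be satisfied if and only if the stated inequalities hold. Solving $x(y)=0$ gives \eqref{fourth}.
\end{proof}

\begin{proposition}\label{rankthree}
A vertex matrix with $m=(2,1,1)$ is admissible if and only if it satisfies the conditions of Theorem~\ref{main}\textup{(4)}. In this case, two columns with their zeros in different rows span a pentagon if they form an exceptional pair, and a quadrilateral otherwise.
\end{proposition}

\begin{proof}
We may assume that \eqref{bounded} holds. Vertices with zero, one or three nonzero $y$-coordinates impose no condition. So $M$ is admissible if and only if $x$ is nonzero and integral at every vertex with exactly two nonzero $y$-coordinates. Such a vertex lies in the polygon spanned by two columns with their zeros in different rows. We denote the coordinates on this polygon by $y,y'$.

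\smallskip
\emph{Columns $(0,b,b')$ and $(p,0,q)$.} Here $x_3=1+(b'-1)y+(q-1)y'\ge1$, so the polygon is cut out by the first two rows. Since it is bounded, Proposition~\ref{ranktwo} gives $\delta=2-(p-2)(b-1)>0$. At the fourth vertex,
\[x_3=1+\frac{p(b'-1)+2b(q-1)}{\delta}.\]
We have $\delta>0$ exactly in the four cases $p=2$; $(p,b)=(3,2)$; $b=1$; $p=1$. The values of $\delta$ are then $2$, $1$, $2$ and $b+1$. In each case, integrality of $x_3$ is the condition listed in (a). Columns $(0,b,b')$ and $(p',q',0)$ are treated symmetrically.

\smallskip
\emph{Columns $(p,0,q)$ and $(p',q',0)$.} Here
\[x_1=2+(p-2)y+(p'-2)y',\quad x_2=1-y+(q'-1)y',\quad x_3=1+(q-1)y-y'.\]
Besides its two edges on the axes, the polygon has an edge on $x_2=0$ and an edge on $x_3=0$. These two lines meet in the positive quadrant if and only if $(q-1)(q'-1)=0$. They then meet at $(q',q)$, where $x_1=pq'+p'q-2qq'$. Hence we obtain a quadrilateral with $x\ne0$ at its fourth vertex exactly under the first alternative of (b). Integrality is automatic.

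If the two edges do not meet, the polygon is a pentagon with fifth edge on $x_1=0$. Suppose that $M$ is admissible. The endpoints of the fifth edge then have $x=(0,\alpha,0)$ and $x=(0,0,\beta)$, with positive integers $\alpha,\beta$. As $x_1$ reaches zero, we have $p=1$ or $p'=1$. By symmetry, let $p=1$. The two endpoints and $m$ span the plane
\[\Bigl(1-\frac1\alpha-\frac1\beta\Bigr)\frac{x_1}2+\frac{x_2}\alpha+\frac{x_3}\beta=1,\]
which must contain both columns. Substituting them gives
\[2q=\beta+1+\frac\beta\alpha,\qquad q'=\alpha-\frac{p'}2\Bigl(\alpha-1-\frac\alpha\beta\Bigr).\]
The first equation shows that $\alpha$ divides $\beta$ and, by parity, that $\alpha\ge2$.

If $p'\ge3$, then the second equation gives $q'\le1+\alpha/\beta\le2$. But on the line $x_2=0$ we have $x_1=1+(p'-q'-1)y'$, which then does not vanish for $y'\ge0$. This is a contradiction, so $p'\le2$. Now the second equation shows that $\beta$ divides $\alpha$. Therefore $\alpha=\beta=2q-2$ with $q\ge2$, and $(p',q')$ is $(1,q)$ or $(2,2)$. The pair is exceptional.

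Conversely, for the first two exceptional pairs the vertices with $y,y'>0$ are
\begin{equation}\label{pentagon}
\bigl(2-\tfrac1n,\tfrac1n\bigr),\ \bigl(\tfrac1n,2-\tfrac1n\bigr)\qquad\text{and}\qquad(2,1),\ (2,2n-1),
\end{equation}
respectively. In both cases the values of $x$ are $(0,0,2n-2)$ and $(0,2n-2,0)$. The third pair is symmetric to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypothesis implies $r\ge2$. By \eqref{range}, a simple Gorenstein polytope in this range has a vertex matrix with $|m|\le4$. Then $\rho\le2$, or $m=\onev$, or $m=(2,1,1)$ up to the order of the rows. The three propositions determine the admissible matrices in these cases. Lemma~\ref{normalform} gives both directions of the classification. The last assertion holds because facet coordinates are canonical.
\end{proof}

\section{Finitely many combinatorial types up to wedges}\label{sec-finite}

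\subsection{Coloring the facets}
Suppose that the facets of a simple polytope are colored. A face is \emph{rainbow} if the facets in its support have distinct colors. The coloring is \emph{proper} if all vertices are rainbow. We will deduce Theorem~\ref{finite} from the following statement, which does not involve the Gorenstein property.

\begin{theorem}\label{colors}
For every $\ell$ there is a number $n(\ell)$ such that every simple lattice polytope having a vertex $v$ with $|v|\le\ell$ has a proper coloring with at most $n(\ell)$ colors.
\end{theorem}

The link with wedges is well known, cf.~\cite{CP}. We include the short argument.

\begin{lemma}\label{wedge}
Let $P$ be a simple polytope with a proper coloring using $n$ colors. If an element of a vertex support is replaced by another facet of the same color, the result is again a vertex support. Consequently, $P$ is combinatorially a multiwedge of a face with at most $2n$ facets. If $n=\rho$, then $P$ is combinatorially a product of simplices.
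\end{lemma}

\begin{proof}
Let $i\in\supp(w)$ for a vertex $w$, and let $j\ne i$ have the same color. Then facet $j$ contains $w$. The edge at $w$ leaving $j$ ends at a vertex whose support contains $j$ and lies in $\supp(w)\cup\{j\}$. This support must omit $i$, which proves the first claim.

Thus, whether a set of differently colored facets is a vertex support depends only on its set of colors. Keep two facets of each color, or one if there is only one. Let $R$ be the intersection of all other facets. The vertex supports of $R$ realize the same sets of colors as those of $P$. Every kept facet is missing from one of these supports, so it cuts out a facet of $R$. Put each discarded facet into the block of a kept facet of the same color. The resulting multiwedge of $R$ has the same vertex supports as $P$.

If $n=\rho$, then the vertex supports are all the sets containing one facet of each color, as in a product of simplices.
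\end{proof}

\subsection{A linear function with few values}
The columns of an admissible matrix are not bounded in terms of $m$, and neither is their number. Nevertheless, a weak form of \eqref{bounded} has a bounded integer solution. For a vector, $\supp$ denotes the set of positions of its nonzero entries.

\begin{lemma}\label{rounding}
For every $m\in\Z^\rho_{>0}$ there is a finite set $G(m)\subset\Z^\rho_{\ge0}\setminus\{0\}$ with the following property. For each nonzero $\omega\in\R^\rho_{\ge0}$ there is $g\in G(m)$ such that $\supp(g)\subseteq\supp(\omega)$ and
\[c\in\Z^\rho_{\ge0},\quad\omega\cdot c\le\omega\cdot m\qquad\Longrightarrow\qquad g\cdot c\le g\cdot m.\]
\end{lemma}

\begin{proof}
We may restrict $\omega$ to the compact simplex $\{\omega\ge0:\omega\cdot m=1\}$. It then suffices to find, for each point $\omega^0$ of this simplex, one vector $g$ that works in a neighborhood of $\omega^0$.

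Let $T=\supp(\omega^0)$. Only finitely many $c\in\Z^T_{\ge0}$ satisfy $\omega^0\cdot c\le2$. Hence the set $E=\{c\in\Z^T_{\ge0}:\omega^0\cdot c\le1\}$ is finite, and there is $\varepsilon>0$ such that $\omega^0\cdot c>1+\varepsilon$ for all $c\in\Z^T_{\ge0}\setminus E$. The rational polyhedron
\[\{g\in\R^T_{\ge0}:g\cdot m=1,\ g\cdot c\le1\text{ for all }c\in E\}\]
contains $\omega^0$, so it contains a rational point. Let $g$ be a positive integral multiple of such a point with integer entries.

Suppose that $(1+\varepsilon)\omega_h>\omega^0_h$ for all $h\in T$. This defines a neighborhood of $\omega^0$, in which $\supp(g)\subseteq T\subseteq\supp(\omega)$. If $\omega\cdot c\le1$, then $\omega^0\cdot c\le1+\varepsilon$. So the restriction of $c$ to $T$ lies in $E$, and $g\cdot c\le g\cdot m$.
\end{proof}

\begin{proposition}\label{function}
For every $\ell$ there is $W(\ell)$ with the following property. Let $P$ be a simple lattice polytope of positive dimension, and let $v$ be a vertex with support $H$ and $|v|\le\ell$. Then some linear combination $\varphi$ of the $x_h$, $h\in H$, is nonconstant on $P$, attains its maximum at $v$, and takes at most $W(\ell)$ values on the vertices.
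\end{proposition}

\begin{proof}
Let $M$ be the vertex matrix at $v$. Choose a solution $\omega$ of \eqref{bounded} with minimal support, and take $g$ from Lemma~\ref{rounding}. Then $g\cdot c_j\le g\cdot m$ for all $j$, so $\varphi=g\cdot x_H$ attains its maximum at $v$. Its values at the vertices are integers between $0$ and $g\cdot m$. There are only finitely many possibilities for $m$ and $g$, which gives $W(\ell)$.

If $\varphi$ were constant, then $g\cdot c_j=g\cdot m$ for all $j$. Take $\lambda>0$ maximal with $\omega-\lambda g\ge0$. Then $\omega-\lambda g$ would be a solution of \eqref{bounded} with smaller support.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}
We sweep the polytope with the level sets of $\varphi$. Such sweeps are a standard tool for simple polytopes, see \cite{McM}. In our situation arbitrarily many vertices may lie on one level. The point is that a coloring of the part above this level bounds the number of different local pictures on it.

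\begin{proposition}\label{sweep}
Let $\varphi$ be a nonconstant linear function on a simple polytope $P$ that takes at most $W$ values on the vertices. Suppose that the face $F$ on which $\varphi$ is maximal has a proper coloring with $n_0$ colors. Then $P$ has a proper coloring in which the number of colors is bounded in terms of $n_0$, $\rho$ and $W$.
\end{proposition}

\begin{proof}
At a vertex $w$, expand $\varphi$ in affine functions $x_j\ge0$ defining the facets through $w$:
\[\varphi=\varphi(w)+\sum_{j\in U(w)}\alpha_jx_j-\sum_{j\in D(w)}\alpha_jx_j,\qquad\alpha_j>0.\]
So $U(w)$ and $D(w)$ consist of the facets left by the upward and by the downward edges at $w$, respectively.

The set $U(w)$ determines $D(w)$. Indeed, suppose that $U(w')=U(w)$. Then both $w$ and $w'$ maximize $\varphi$ on the intersection of the facets in $U(w)$. Hence $x_j(w')=0$ for all $j\in U(w)\cup D(w)$. The expansion at $w$ is therefore also the expansion at $w'$.

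We call a coloring \emph{good down to $\lambda$} if all vertices with $\varphi\ge\lambda$, and all downward edges at these vertices, are rainbow.

To start, give the facets of $P$ that cut out facets of $F$ the colors they have in $F$. At most $\rho$ facets are disjoint from $F$, and each of them receives a new color of its own. All facets containing $F$ receive one further color. The support of a downward edge at a vertex $w\in F$ consists of $\supp(w)$ and one facet containing $F$. So this coloring is good down to $\max\varphi$.

Now suppose that a coloring with $n$ colors is good down to $\lambda$. Let $\lambda'<\lambda$ be the next value of $\varphi$ on the vertices. Every edge that crosses the level $(\lambda+\lambda')/2$ is rainbow. Let $w$ be a vertex with $\varphi(w)=\lambda'$. It has an upward edge, and this edge is rainbow. Hence $w$ is rainbow.

We claim that $U(w)$ is a union of color classes. Let $i\in U(w)$, and suppose that $j\notin U(w)$ has the same color. The edge at $w$ leaving $i$ is rainbow, so facet $j$ contains $w$. Consider the polygon spanned by the two edges at $w$ that leave $i$ and $j$. Exactly two of its edges cross the level $(\lambda+\lambda')/2$. One is the edge leaving $i$. The other is not the edge leaving $j$, since $\varphi\le\lambda'$ there. So it is contained neither in facet $i$ nor in facet $j$. Thus it is not rainbow, a contradiction.

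It follows that there are at most $2^n$ different sets $U(w)$ on the level $\lambda'$, and hence at most $2^n$ different sets $D(w)$. Refine the coloring so that each of these sets $D(w)$ is a union of color classes. This takes at most $n\cdot2^{2^n}$ colors, and rainbow faces stay rainbow. A downward edge at $w$ has support $\supp(w)\cup\{j\}$ with $j\in D(w)$. Since $D(w)$ is disjoint from $\supp(w)$, this edge is now rainbow. So the new coloring is good down to $\lambda'$. After fewer than $W$ such steps, it is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colors}]
Let $H=\supp(v)$, and let $e$ be the dimension of the image $x_H(P)$. Then $e\le\rho\le\ell$. We bound the number of colors in terms of $\ell$ and $e$, by induction on $e$. If $e=0$, then $P$ is a point, because $x_H$ changes along every edge at $v$.

Let $e>0$. Take $\varphi$ from Proposition~\ref{function}, and let $F\ni v$ be the face on which it is maximal. This is a simple lattice polytope. Its facet coordinates are restrictions of distinct facet coordinates of $P$, divided by positive integers. So $|v|\le\ell$ holds in $F$ as well, and the support of $v$ in $F$ is a subset of $H$. The function $\varphi$ factors through $x_H$, and it is constant on $F$ but not on $P$. Hence $\dim x_H(F)<e$. We apply the induction hypothesis to $F$, and then Proposition~\ref{sweep}.
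\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By \eqref{range}, Theorem~\ref{colors} and Lemma~\ref{wedge}, the polytope is combinatorially a multiwedge of a simple polytope with at most $2n(k-1)$ facets. There are only finitely many combinatorial types of such polytopes.
\end{proof}

\section{Applications to index bounds and Fano varieties}\label{sec-apps}

\subsection{A source of examples}\label{sec-limits}
Haase and Melnikov \cite{HM} used wedges to realize any lattice polytope as a face of a reflexive polytope. Their construction also controls the index.

\begin{lemma}\label{examples}
Let $R$ be a simple lattice polytope with $\dim R+\rho$ facets. Let $b$ be an interior lattice point of $rR$, written in facet coordinates. Then $R(b)$ is a simple Gorenstein polytope of index $r$ and dimension $|b|-\rho$.
\end{lemma}

\begin{proof}
Use the lattice of integer vectors whose block sums lie in the lattice of $R$. It contains the vertices of $R(b)$. The vector $\onev$ has block sums $b$, so it is a lattice point of $rR(b)$. Finally, $R(b)$ has $|b|$ facets and the same $\rho$ as $R$.
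\end{proof}

\begin{remark}\label{limits}
Every simple polytope is combinatorially equivalent to a lattice polytope. By the lemma, it has a multiwedge that is Gorenstein of index at least $2$. The primitive collections of $R(b)$ are the unions of blocks indexed by the primitive collections of $R$, so their number does not change. The dual of the cyclic $2s$-polytope with $2s+3$ vertices has $\rho=3$ and $2s+3$ primitive collections.

Therefore simple Gorenstein polytopes with $\rho=3$ can have arbitrarily many primitive collections. In Theorem~\ref{finite} and Corollary~\ref{fano}(2), the dependence on $k$ is unavoidable, and the index bound cannot be replaced by a bound on $\rho$.
\end{remark}

\begin{remark}
Taking a lattice pyramid over a Gorenstein polytope increases both $d$ and $r$ by one. Without the hypothesis of simplicity, a classification even for $r>\frac{d+3}{3}$ would thus contain iterated pyramids over all Gorenstein polytopes.
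\end{remark}

\subsection{Optimal index bounds}
We first read off the combinatorial types from Section~\ref{sec-class}. Recall that a simple polytope with $\rho\le2$ is combinatorially a product of $\rho$ simplices.

\begin{lemma}\label{types}
Let $P$ be a simple lattice polytope with a vertex matrix in which $m=(2,1,1)$. If there is no exceptional pair, then $P$ is combinatorially a product of three simplices. Otherwise, it is combinatorially a multiwedge of a pentagon.
\end{lemma}

\begin{proof}
The facets correspond to the rows and the columns. Give color $h$ to row $h$ and to the columns with zero in row $h$. If there is an exceptional pair, recolor the columns $(p,0,q)$ with $p\le q$ by $4$, and the columns $(p',q',0)$ with $p'\le q'$ by $5$. By condition (b), the exceptional pairs are then exactly the pairs with colors $4$ and $5$.

The vertices whose support contains a row were found in the proof of Proposition~\ref{rankthree}. All of them are rainbow. Moreover, for columns $i,j$ and a row $h$, whether $\{i,j,h\}$ is a vertex support depends only on the colors.

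Suppose that a vertex has as its support three columns $i,i',j$, where $i$ and $i'$ have the same color. Choose a neighbor in the face spanned by these columns. Its support consists of a row $h$ and two of the columns, and it is rainbow. Hence both $\{i,j,h\}$ and $\{i',j,h\}$ are vertex supports. The edge with support $\{i,i',j,h\}$ then has three vertices, which is impossible.

So the coloring is proper, and Lemma~\ref{wedge} applies. With three colors, $P$ is a product of simplices. With five colors, the pentagon spanned by an exceptional pair has exactly one facet of each color. By the first claim of that lemma, $P$ is a multiwedge of this pentagon.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thresholds}]
(1) If $d\le(\rho+1)(r-1)$, then $(d+\rho)/r<\rho+1$. By Lemma~\ref{small}, some vertex has $m=\onev$, and $P$ is a tower by Proposition~\ref{ones}.

Now let $d\le3r-2$. Since simplices are towers, the only case left is $\rho=2$ and $d=3r-2$, with no vertex satisfying $|v|=2$. By Lemma~\ref{small}, all vertices then satisfy $|v|=3$. We may take $m=(2,1)$. A column $(0,b)$ has weight $3-b$, and a column $(p,0)$ has weight $3-p$, so $b,p\le2$. The columns $(0,2)$ and $(1,0)$ cannot both occur, since \eqref{fourth} would give a vertex with a facet coordinate equal to $1/3$. Hence all $b$ equal $1$, or all $p$ equal $2$. In either case, one row involves only the columns with zero in that row. It defines a projection onto a simplex, which exhibits $P$ as affinely equivalent to a Cayley polytope of homothetic simplices.

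(2) Let $d\le4r-3$. The case $\rho\le2$ is clear, and for $\rho\ge4$ part (1) applies. For $\rho=3$, Lemma~\ref{small} shows that some vertex has $m=\onev$, or that $|v|=4$ for all vertices. In the first case, $P$ is a tower.

In the second case, by Lemma~\ref{types} we only have to exclude exceptional pairs. By symmetry, it suffices to consider the first two kinds. The column $(1,0,n)$, with weight $a$, corresponds to a vertex with coordinate sum $a+1+n=4$. So $a=1$ and $n=2$. By \eqref{pentagon}, the vertex of the pentagon with $x=(0,0,2)$ has a facet coordinate equal to $3/2$, or it has coordinate sum at least $5$. Both are impossible.

(3) This follows from Theorem~\ref{main}, Proposition~\ref{ones} and Lemma~\ref{types}.

It remains to give the examples. Let $R$ be the lattice quadrilateral with vertices $(0,0)$, $(1,0)$, $(3,4)$, $(0,1)$. The point $(1,1)\in rR$ has facet coordinates $b=(1,1,2r-1,r)$. By Lemma~\ref{examples}, $R(b)$ is Gorenstein of index $r$ and dimension $3r-1$. It is not a tower, because its face $R$ has no parallel edges.

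Next, let $R$ be the pentagon given by $0\le y,y'\le2$ and $y+y'\le3$. The point $(2r-1,r)\in rR$ has facet coordinates $b=(2r-1,r,1,r,1)$. So $R(b)$ is Gorenstein of index $r$ and dimension $4r-2$. It has a pentagonal face, and hence is not a product of simplices.
\end{proof}

\subsection{Toric Fano varieties}

\begin{proof}[Proof of Corollary~\ref{fano}]
Let $P$ be the simple Gorenstein polytope of index $i_X$ associated to $X$.

In (1), $P$ is a tower by Corollary~\ref{thresholds}. Say that it is affinely equivalent to $P_0*\cdots*P_s$. Restricting linear forms to the direction space of the face $P_0$ maps the cones of the normal fan of $P$ onto those of $P_0$. The cones in the kernel form the normal fan of an $s$-simplex. This gives a surjective toric morphism onto the toric variety of $P_0$, whose general fiber is a fake weighted projective space, cf.~\cite{CDR}. Since $P_0$ is a tower with $\dim P_0+\rho-1$ facets, we can iterate.

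In (2), the number of primitive collections is bounded by Theorem~\ref{finite}, as it does not change under multiwedges. The Mori cone of a projective $\Q$-factorial toric variety is generated by the primitive relations, one for each primitive collection \cite{CvR}. So the same bound holds for the number of extremal rays.
\end{proof}

\end{document}
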